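\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}\newcommand{\X}{\mathcal X}\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Her}{Her}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
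\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The two constituents of a Yoshida lift]{Poles of $p$-adic $L$-functions for $\GSp(4)\times\GL(2)$ and the two constituents of a Yoshida lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a Siegel-ordinary cohomological representation $\Pi$ of $\GSp_4$ and a Hida family we attach two improved $p$-adic $L$-functions, on two edges of the critical region (D), and we determine their poles. The first has a pole exactly where $\Pi$ is a Yoshida lift whose larger constituent is dual to the $\GL_2$ representation. The second does the same for the smaller constituent. Together they detect every pole of the complex $L$-function. This extends a criterion of Gutierrez Terradillos, Omil-Pazos and Rivero, which sees only the smaller constituent. We need no local compatibility or control hypothesis, and we allow ramification at $p$. The proof identifies the residue of an Eisenstein family on $\GU(3,3)$ with a sum of quaternary theta series.
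\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Yoshida lift $\Pi$ of weight $(k_1,k_2)$ is built from two cuspidal representations $\Sigma_+$ and $\Sigma_-$ of $\GL_2$, of weights
\[
c_+=k_1+k_2-2,\qquad c_-=k_1-k_2+2.
\]
The function $L(s,\Pi\times\pi)$ has a pole at $s=1$ when $\pi$ is dual to either of them. Gutierrez Terradillos, Omil-Pazos and Rivero \cite{GOR} found a $p$-adic version of half of this statement. Their improved $p$-adic $L$-functions have a pole when $\pi$ is dual to $\Sigma_-$, and they point out that $\Sigma_+$ escapes their construction. We prove a criterion for both constituents, under weaker hypotheses.

In \cite{GOR} the pole comes from an Eisenstein family on $\GL_2$, which reaches weight zero only when $\pi$ has weight $c_-$. We use a family on $\GU(3,3)$, which is depleted at $p$ in two independent ways. Dropping either depletion removes one Euler factor and admits Fourier coefficients of rank two. These carry a Kubota--Leopoldt function, whose pole lies in weight $c_+$ in one case and $c_-$ in the other.

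\subsection{The complex criterion}
Throughout, $\Pi$ is a globally generic cuspidal representation of $\GSp_4(\A)$ of weight $k_1\geq k_2\geq3$, with central character of finite order. Its transfer to $\GL_4$ is either cuspidal (\emph{general type}) or $\Sigma_+\boxplus\Sigma_-$ (\emph{Yoshida lift}) \cite{AS}. For $\pi$ cuspidal on $\GL_2$, the pair $(\Pi,\pi)$ is \emph{distinguished} if $\omega_\Pi\omega_\pi=1$ and the period $\int\Psi(h)f(h_2)\,dh$ over $\GL_2\times_{\GL_1}\GL_2$, modulo the centre of $\GSp_4$, is nonzero on $\Pi\otimes\pi$. Let $S$ be a finite set of places containing $\infty$ and all ramified primes.

\begin{theorem}\label{thm:complex}
Let $\pi$ be of weight at least two, with central character of finite order. Then $L^S(s,\Pi\times\pi)$ has a pole at $s=1$ if and only if $\Pi$ is a Yoshida lift with constituent $\pi^\vee$, if and only if $(\Pi,\pi)$ is distinguished.
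\end{theorem}

This criterion is essentially classical. It is stated in \cite{GOR} under a local compatibility assumption, which temperedness makes unnecessary.

\subsection{The $p$-adic $L$-function in region (D)}
Fix an odd prime $p\in S$ and an isomorphism $\mathbb C\simeq\overline\Q_p$. We assume that $\Pi$ is \emph{Siegel ordinary}. This means that the unnormalized Siegel Jacquet module of $\Pi_p$ has an irreducible constituent $J$ on which $\diag(u,u,1,1)$ acts by $\eta(u)|u|^{3/2}$, where
\[
\alpha=p^{(k_1+k_2-3)/2}\eta(p)
\]
is a $p$-adic unit. Let $\rho$ be the representation of $\GL_2(\Q_p)$ on $J$ through $g\mapsto\diag(g,\det g\cdot{}^tg^{-1})$. The semisimplified parameter of $\Pi_p$ is then $\eta\oplus\rho\oplus\omega_\Pi\eta^{-1}$. We call $\Pi$ \emph{Borel ordinary} if moreover that of $\rho$ is $\eta_2\oplus\eta_3$, with $\gamma^\circ=p^{(k_2-k_1-1)/2}\eta_3(p)$ a unit. All these characters may be ramified.

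Fix a primitive cuspidal Hida family of tame level $N$ and tame character $\varepsilon_N$, over a normal domain $\I$ finite over the Iwasawa algebra. Let $\mathfrak a\in\I^\times$ be its $U_p$-eigenvalue, and put $\mathfrak a^\vee=\varepsilon_N(p)^{-1}\mathfrak a$. We discard the finitely many $\overline\Q_p$-points of $\I$ where the ordinary Hecke algebra is not \'etale over weight space; none of them is arithmetic. Let $\X$ be the set of points of $R=\I[[\Z_p^\times]]$ above the remaining ones. A meromorphic function is \emph{regular} if it lies in the local ring of each such point.

An \emph{arithmetic} point $x\in\X$ consists of a point $Q$ of weight $c\geq2$ and a character $u\mapsto u^j\chi(u)$, with $\chi$ of finite order. Let $\Sigma_Q$ be the unitary representation at $Q$, and $\hat\chi$ the finite-order Hecke character, unramified outside $p\infty$, which is $\chi$ on $\Z_p^\times$. Put
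\[
\pi_x=\Sigma_Q\otimes\hat\chi,\qquad s_x=j-\tfrac12(k_1+k_2+c-4).
\]
The semisimplified parameter of $\pi_{x,p}$ is $\mu_1\oplus\mu_2$, where $\mu_1=\chi$ on $\Z_p^\times$ and $\mu_1(p)=p^{(1-c)/2}\mathfrak a(Q)$. The modified Euler factor of region (D) is
\[
E_p(s,x)=\bigl(\gamma(s,\eta\mu_1)\,\gamma(s,\eta\mu_2)\,\gamma(s,\rho\otimes\mu_1)\bigr)^{-1}.
\]
We call $x$ a \emph{corner point} if $c=j=k_1$, so that $s_x=s_0:=2-k_2/2$. These points lie over the left corner of region (D). They are Zariski dense in $\X$, since the two finite-order characters are free.

\begin{theorem}\label{thm:exist}
For every sufficiently large $S$ there is a unique regular function $L_p$ on $\X$ such that, at all corner points,
\[
L_p(x)=E_p(s_0,x)\,L^S(s_0,\Pi\times\pi_x)/\Omega_Q.
\]
Here $\Omega_Q$ is Hida's period \eqref{eq:period}.
\end{theorem}

The archimedean factor and the period of $\Pi$ are constant along the corner, and we suppress them by enlarging the coefficient field. By density, any bounded $p$-adic $L$-function for region (D) with this tame normalization is a constant multiple of $L_p$ on each component of $\X$.

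\subsection{Improved functions and their poles}
The two edges which meet at the corner, and their Euler factors, are
\begin{align*}
\X^+&:\ u^{j-c}\,\eta\mu_2(u)=1\quad(u\in\Z_p^\times),& e^+&=1-\mathfrak a^\vee/\alpha,\\
\X^-&:\ u^{j-k_1}\,\eta_3\mu_1(u)=1\quad(u\in\Z_p^\times),& e^-&=1-1/(\gamma^\circ\mathfrak a).
\end{align*}
The lower edge is defined only when $\Pi$ is Borel ordinary. Each edge is parametrized by $Q$, has coordinate ring $\I$, and contains infinitely many corner points. On the edges, $1/e^+=L(1-s_x,(\eta\mu_2)^{-1})$ and $1/e^-=L(1-s_x,(\eta_3\mu_1)^{-1})$, so $e^\pm$ is a factor of $E_p$. It is nonzero in $\I$, since the complex absolute value of $\mathfrak a(Q)$ grows with the weight. The \emph{improved functions} are
\[
L_p^\pm=(L_p|_{\X^\pm})/e^\pm .
\]

\begin{maintheorem}\label{thm:main}
The function $L_p^\pm$ has a pole at $x\in\X^\pm$ if and only if $\Pi$ is a Yoshida lift, $x$ is arithmetic with $s_x=1$, and $\pi_x\simeq\Sigma_\pm^\vee$. The pole is simple. Moreover, for any arithmetic $x\in\X$ with $s_x=1$, the following are equivalent:
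\begin{enumerate}
\item[(i)] $x$ is a pole of $L_p^+$ or of $L_p^-$;
\item[(ii)] $L^S(s,\Pi\times\pi_x)$ has a pole at $s=1$;
\item[(iii)] $\Pi$ is a Yoshida lift and $\pi_x^\vee$ is one of its two constituents;
\item[(iv)] $(\Pi,\pi_x)$ is distinguished.
\end{enumerate}
\end{maintheorem}

For unramified $\Pi_p$, the theorem says that $L_p^\pm$ has a pole at $Q$ exactly when $\Sigma_Q^\vee$ is a Yoshida constituent of $\Pi$ of weight $c_\pm$.

\subsection{Exceptional zeros}
Let $z$ be the logarithmic weight of the Hida family, centred at the point under consideration.

\begin{maincor}\label{cor:zero}
If $x$ is a pole of $L_p^\pm$, then $e^\pm(x)=0$ and
\[
L_p(x)=\mp\,\partial_z\log\mathfrak a(Q)\cdot\Res_{z=0}L_p^\pm .
\]
Hence $L_p(x)\neq0$ exactly when $\partial_z\mathfrak a(Q)\neq0$. At every other zero of $e^\pm$, classical or not, $L_p|_{\X^\pm}$ vanishes to at least the same order as $e^\pm$.
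\end{maincor}

\subsection{Connection with other works}
The criterion of \cite{GOR} concerns $\Sigma_-$. It assumes that both representations are unramified at $p$, that $\Pi$ lies in a Borel-ordinary family with classical control, and that the Novodvorsky and Langlands factors agree at ramified primes. Theorem~\ref{thm:main} uses none of these assumptions, and for $\Sigma_+$ it even allows $\rho$ to be supercuspidal.

The functions in \cite{GOR} are coherent cup products, which in region (D) come from \cite{LR} and live on the reflection of $\X^-$ under $s\mapsto1-s$. We do not compare them with $L_p$, and we do not treat region (F) or vary $\Pi$. The nonvanishing of $\partial_z\mathfrak a$ is not addressed here.

The Eisenstein family, its two depletion conditions and the factor $E_p$ are due to Liu \cite{Liu1,Liu2}. For Borel-ordinary $\Pi$, Theorem~\ref{thm:exist} is essentially a specialization of her four-variable function. We redo the local calculation because we need it for undepleted data. The archimedean integral is studied in \cite{Mor18,Liu2}, and we evaluate it directly at the corner. Improvement by dropping a depletion goes back to Hida \cite{Hi88}, and Liu--Rosso \cite{LiuRosso} applied it to Siegel Eisenstein series. Loeffler--Zerbes \cite{LZ} detect distinction by $p$-adic poles in the Asai case. The use of the standard $L$-function to recognize quaternary theta lifts follows \cite{KRS}.

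\subsection{Organization of the paper}
Section~\ref{sec:GL2} treats $\GL_2\times\GL_2$, which accounts for the poles of Yoshida lifts. The rest of the work shows that there are no others. Section~\ref{sec:global} recalls the global integrals, Section~\ref{sec:local} computes the local ones, and Section~\ref{sec:padic} constructs the $p$-adic functions. Section~\ref{sec:poles} identifies their residues and proves the main results.

\section{The $\GL_2\times\GL_2$ case}\label{sec:GL2}

\subsection{Notation}\label{ss:notation}
The groups $\GSp_{2n}$ and $\GU(n,n)$ are defined by the form $w$ below, and in each of them we write
\[
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\quad
d(u)=\begin{pmatrix}u&0\\0&1\end{pmatrix},\quad
\delta=\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix}.
\]
The Siegel parabolic is $M\mathcal N$. The additive character $\psi$ is the standard one, with $\psi_\infty(t)=\mathbf e(t)=e^{2\pi it}$.

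We work on one component of $\X$ at a time, and $\mathcal R$ denotes $R$ or the ring $\I$ of an edge. Put $\tau=\tau_x=\omega_\Pi\omega_{\pi_x}$. For $u\in\Z_p^\times$ and $\ell\notin S$, the quantities
\begin{equation}\label{eq:analytic}
u^{j-k_1}\mu_1(u),\qquad u^{j-c}\mu_2(u),\qquad t_\ell=\tau_x(\ell)\ell^{-2s_x}
\end{equation}
are the values of units of $R$. We write $\doteq$ for equality up to a unit of $\mathcal R[1/p]$ and a nonzero factor depending only on $(c,j)$. For example, the values of $\mu_1$, $\mu_2$, $\hat\chi$ and $\tau_x$ at a fixed element are $\doteq1$.

On an edge, $\ell\mapsto\ell^2t_\ell$ is a fixed character times the weight character of $Q$ or its inverse. Let $\zeta\in\operatorname{Frac}\I$ be the Kubota--Leopoldt function interpolating $L^S(2s_x-1,\tau_x)$ for $s_x\leq\frac12$. Its poles are the arithmetic points with $s_x=1$ and $\tau_x=1$. We call them \emph{Eisenstein points}. They have weight $c_\pm$, and the poles are simple by \'etaleness. Fix $\varpi\in\I$ with simple zeros at these points, no other zeros, and $\varpi\zeta\in\I$.

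The normalized Klingen operator has integral eigenvalues \cite{TU}. Hence the Frobenius eigenvalues of $\rho$, multiplied by $p^{(k_1+k_2-3)/2}$, have valuations in $[k_2-2,k_1-1]$. Thus $\eta$ occurs once in the parameter, and the geometric lemma shows that $J$ is a direct summand of the Jacquet module. The representation $\rho$ is generic because $\Pi_p$ is. The same bounds show that $E_p$ is finite at corner points. For a Yoshida lift, $\eta$ belongs to $\Sigma_+$ and $\rho\simeq\Sigma_{-,p}$.

\subsection{Ordinary pairings}
Consider an invariant pairing between a smooth representation and an admissible representation $V$. Suppose that the image of $v\in V$ in the opposite Jacquet module is an eigenvector of $\delta^{-1}$, with eigenvalue $\lambda$. By \cite[\S4.2]{Cas},
\[
\langle F,v\rangle^\dagger=\lambda^{-m}\langle F,\delta^{-m}v\rangle
\]
is independent of $m$ beyond a bound depending only on $v$ and the level of $F$. This is the canonical pairing of Jacquet modules. It is $\mathcal N$-invariant in $F$ and $M$-invariant in $(F,v)$. We use it when $v$ is \emph{anti-ordinary}, meaning that $wv$ maps into the ordinary constituent of $V_{\mathcal N}$. In the next two lemmas, the pairing is integration over $[\Sp_4]$ or $[\SL_2]$.

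\begin{lemma}\label{lem:fixed}
Let $\varphi$ be an antiholomorphic, anti-ordinary cusp form of genus one or two. Fix a tame level and an open subgroup $M_1\subset M(\Z_p)$. Let $\mathcal M$ be the space of holomorphic forms of the weight opposite to that of $\varphi$, of this tame level, and invariant under $M_1\mathcal N(\Z_p)$. There is an integer $e$ with the following property. For each formal $q$-expansion $\mathcal G$ over $\mathcal R$, some element of $p^{-e}\mathcal R$ takes the value $\langle\mathcal G_x,\varphi\rangle^\dagger$ at every $x$ with $\mathcal G_x\in\mathcal M$.
\end{lemma}

\begin{proof}
For $p^f$ congruent to $1$ modulo the tame level, the normalized Hecke operator $U$ of $\delta^f$ acts on Fourier coefficients by $a(T)\mapsto a(p^{2f}T)$. By ordinarity, it multiplies $\langle\,\cdot\,,\varphi\rangle^\dagger$ by a $p$-adic unit. So this functional takes the same value on $\mathcal G_x$ and on $\lim U^{m!}\mathcal G_x$; the limit exists because the coefficients are bounded. The part of $\mathcal M$ on which $U$ is invertible embeds in the $M_1$-invariants of a Jacquet module, and is finite-dimensional. On it the functional is a fixed finite sum $\sum c_ia(T_i)$. Now take a limit point of $\sum c_ia(p^{2fm!}T_i,\mathcal G)$ in the compact module $p^{-e}\mathcal R$.
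\end{proof}

Let $f_Q\in\Sigma_Q$ be the ordinary $p$-stabilized newform. Let $f'_Q\in\Sigma_Q^\vee$ be the translate of $f_Q\otimes\omega_{\Sigma_Q}^{-1}$ by $w^{-1}d(N)$ at the finite places and $d(-1)$ at infinity. This vector is antiholomorphic, anti-ordinary at $p$, and new elsewhere. We put
\begin{equation}\label{eq:period}
\Omega_Q=\langle f_Q,f'_Q\rangle^\dagger\neq0,\qquad f'_x=f'_Q\otimes\hat\chi^{-1}\in\pi_x^\vee.
\end{equation}

\begin{lemma}[Hida]\label{lem:hida}
Let $\mathcal G$ be a $q$-expansion over $\mathcal R$. Suppose that, for a Zariski-dense set of arithmetic $x$, the series $\mathcal G_x$ is a modular form of a fixed tame level, with the weight and $p$-nebentype of $f_Q$. Then some regular function takes the value $\langle\mathcal G_x,f'_Q\rangle^\dagger/\Omega_Q$ at every arithmetic $x$ where $\mathcal G_x$ is such a form.
\end{lemma}

This value is the coefficient of $f_Q$ in the ordinary projection of the trace of $\mathcal G_x$ to tame level $N$, so the lemma describes Hida's eigenfunctional \cite{Hi88}, \cite[Ch.~7]{Hi93}. In genus one, both lemmas also apply to nearly holomorphic cusp forms, since the ordinary projector kills the image of $q\,d/dq$.

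\subsection{The Hida--Rankin functions and their poles}
The next result is Hida's \cite{Hi88}; see \cite{CH} for an adelic treatment. We include the argument to fix the normalization and to allow any ramification.

\begin{prop}\label{prop:rankin}
Let $\Pi$ be a Yoshida lift. There are regular functions $R_\pm$ on $\X$ such that, at arithmetic points,
\begin{align*}
R_+(x)&\doteq\frac{L^S(s_x,\Sigma_+\times\pi_x)}{\gamma(s_x,\eta\mu_1)\gamma(s_x,\eta\mu_2)}&&\text{if }c\leq j<c_+,\\
R_-(x)&\doteq\frac{L^S(s_x,\Sigma_-\times\pi_x)}{\gamma(s_x,\rho\otimes\mu_1)\,\Omega_Q}&&\text{if }k_1\leq j\leq c+k_2-3.
\end{align*}
On $\X^\pm$, the function $R_\pm/e^\pm$ has a simple pole at any Eisenstein point with $\pi_x\simeq\Sigma_\pm^\vee$, and is regular elsewhere.
\end{prop}

\begin{proof}
Let $(\sigma_1,\sigma_2,\vartheta,i)$ be $(\Sigma_+,\pi_x,\eta,j-c)$ for the upper sign, and $(\pi_x,\Sigma_-,\mu_1,j-k_1)$ for the lower one. We use Jacquet's integral $\langle f_2E,f_1\rangle^\dagger$ over $[\mathrm{PGL}_2]$ for $L(s,\sigma_1\times\sigma_2)$. Here $f_1\in\sigma_1$ is antiholomorphic and anti-ordinary, and $f_2\in\sigma_2$ is holomorphic. The Eisenstein series $E$ is normalized by $L^S(2s,\tau)$. At finite $v\in S$ its section is supported on the big cell, with value $\Phi_v(X)$ at $wn(X)$. The local integral is
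\[
\iint\Phi_v(X)\,W_1(d(u)wn(X))\,W_2(d(-u)wn(X))\,|u|^{s-1}\,d^\times u\,dX.
\]

For the vector in $\pi_x$, take the twist of $f'_Q$ (lower sign), or of the translate of $f_Q$ by $w^{-1}$ at the primes of $S$ other than $p$ (upper sign). For $v\neq p$, its function $W(d(u)w)$ is $\doteq1$ near $u=1/N$, respectively $u=1$. Choose the vector in $\Sigma_\pm$ to cut out a small neighbourhood of this point, and let $\Phi_v$ be the characteristic function of a small neighbourhood of $0$. Then the integral is $\doteq1$. So is the archimedean integral, a product of gamma values.

At $p$, the operation $\dagger$ replaces the factor $W_1$ by $\vartheta(u)|u|^{1/2}$. The local functional equation for $\sigma_2\otimes\vartheta$ then turns the integral into
\begin{equation}\label{eq:rankin-p}
\gamma(s,\sigma_2\otimes\vartheta)^{-1}\int\widehat\Phi_p(-u)\,W_2(d(u))\,(\omega_{\sigma_2}\vartheta)^{-1}(u)\,|u|^{1/2-s}\,d^\times u,
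\end{equation}
up to a unit. At $s=s_x$ the series $E$ is nearly holomorphic. Up to a common factor, its $m$-th coefficient, for $m>0$ integral outside $S$, is
\[
m^i\,\widehat\Phi_S(m)\sum_{d\mid m,\ (d,S)=1}\tau_x(d)d^{1-2s_x}.
\]
Its constant term is zero if $\widehat\Phi_p(0)=0$, and is $\frac12\widehat\Phi_S(0)L^S(2s_x-1,\tau_x)$ if $i=0$.

For the upper sign take $\widehat\Phi_p=\eta\mu_2\one_{\Z_p^\times}$. For the lower sign take $\widehat\Phi_p=\mu_1\one_{\Z_p^\times}$ and $W_2(d(u))=\omega_\Pi(u)\one_{\Z_p^\times}(u)$. The integral in \eqref{eq:rankin-p} is then $\pm1$, and the coefficients of $E$ interpolate by \eqref{eq:analytic}. The global integral is a finite sum of integrals over $[\SL_2]$, indexed by translates $d(u)$ with $u\in\widehat\Z^{p,\times}$. Tame translation preserves $\I$-adic forms. Lemmas~\ref{lem:fixed} and~\ref{lem:hida} therefore give $R_+$ and $R_-$, respectively.

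On $\X^\pm$ we have $i=0$. Take instead $\widehat\Phi_p=\one_{\Z_p}$, and let $f_2$ be ordinary at $p$. The integral in \eqref{eq:rankin-p} becomes $1/e^\pm$. Applying the lemmas to $\varpi f_2E$ shows that $\varpi R_\pm/e^\pm$ is regular. At an Eisenstein point, $\varpi E$ specializes to a nonzero constant. It is the same on all translates, because $d(u)$ multiplies the constant term by $\tau_x(u)^{-1}=1$. So the residue is a nonzero multiple of $\langle f_2,f_1\rangle^\dagger$, which vanishes unless $\sigma_2\simeq\sigma_1^\vee$.

In that case the pairing is a product of local pairings. At $p$, the two ordinary lines are in perfect duality. At a finite $v\in S$ other than $p$, it is $\int W_1(d(u)w)W_2(d(-u)w)\,d^\times u$, which is nonzero by our choice. At the other places the vectors are spherical or of lowest weight. Hence the residue is nonzero.
\end{proof}

\section{The degree-eight $L$-function and its periods}\label{sec:global}

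\subsection{The distinguished period}
\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The first equivalence follows from the transfer to $\GL_4$, the Rankin--Selberg pole theorem, and nonvanishing at $s=1$ \cite{Sh81}. For the second we may assume that $\omega_\Pi\omega_\pi=1$. Novodvorsky's global integral is $L^S(s,\Pi\times\pi)$ times the local integrals at $S$. Its residue at $1$ is a nonzero constant times the product of the distinguished period and the integral of the Schwartz function \cite{Mo09}. It suffices to show that each local integral is holomorphic at $1$, and nonzero there for some data.

All local components are tempered \cite{Car,GT11}. Let $v$ be finite. On $\diag(a^2b,ab,a,1)$, the two Whittaker functions are $O(|a|^2|b|^{3/2})$ and $O(|b|^{1/2})$ up to logarithms, and the first vanishes unless $|a|,|b|$ are bounded. The section contributes $|a^2b|^s$ and the measure $|ab|^{-2}$. Thus the integral converges for $\Re s>0$. These integrals span an ideal containing the constants \cite{Loe}, so they do not all vanish at $1$. At infinity the same estimate applies, with rapid decay in place of bounded support, and nonvanishing is \cite[Proposition 5.1]{Mo09}.
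\end{proof}

\subsection{Furusawa's integral}\label{ss:furusawa}
Until Section~\ref{ss:proof}, $\Pi$ is of general type. There is then a cuspidal $\Pi'$ with the finite part of $\Pi^\vee$ and a holomorphic discrete series at infinity \cite{GT19}. Its ordinary constituent is $J'=J\otimes\omega_\Pi^{-1}$.

Let $K=\Q(\theta)$ be imaginary quadratic. Put $y_0={}^t(\bar\theta,1)$ and $T_0=\operatorname{Re}(y_0y_0^*)$. A Hecke character $\Lambda$ of $K$ extending $\omega_{\Pi'}$ defines a Bessel period $\mathcal B$ of type $(T_0,\Lambda)$. If $\varphi_0\in\Pi'_p$ has image $\xi\in J'$, then for small $u$
\begin{equation}\label{eq:asymptotic}
\mathcal B_p(d(u)\varphi_0)=\eta\omega_\Pi^{-1}(u)\,|u|^{3/2}\,\mathsf b(\xi),
\end{equation}
where $\mathsf b$ is a linear form on $J'$.

\begin{lemma}\label{lem:bessel}
One can choose $\theta$ and $\Lambda$ so that $\mathcal B\neq0$ and $\mathsf b\neq0$.
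\end{lemma}

\begin{proof}
Lift a nonzero vector of $J'$ to an $\mathcal N(\Z_p)$-invariant eigenvector of $\int_{\mathcal N(\Z_p)}n\,d(p)\,dn$. A cusp form with this component has a nonzero Fourier coefficient of positive definite index, at some $g$ with $g_p=1$. Expanding this coefficient along the compact group $\A^\times K^\times\backslash\A_K^\times$ gives a $\Lambda$ with nonzero period. The character of $\mathcal N$ is then trivial on $\mathcal N(\Z_p)$, so \eqref{eq:asymptotic} holds at $u=p^m$ for all $m\geq0$. Hence $\mathsf b\neq0$. A rational translation by $d(t)$ rescales the index to the form $T_0$.
\end{proof}

Fix these data. At the corner points of a component, write $\omega_{\pi_x}=\omega_0\epsilon_x^2$, with $\omega_0$ fixed and $\epsilon_x$ of $p$-power order and conductor. Choose a unitary Hecke character $\Upsilon_0$ of $K$ extending $\omega_0^{-1}$, and put
\[
\Upsilon=\Upsilon_0\cdot(\epsilon_x^{-1}\circ\mathrm N_{K/\Q}),\qquad\Xi(\mathfrak z)=\Lambda\Upsilon(\bar{\mathfrak z})^{-1}.
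\]
Then $\Xi$ restricts to $\tau$, and the values of $\Upsilon$ and $\Xi$ at a fixed idele are $\doteq1$. We extend forms in $\pi_x^\vee$ to $\GU(1,1)$ with central character $\Upsilon$.

Embed $\HH=\GSp_4\times_{\GL_1}\GU(1,1)$ in $\GU(3,3)$, with $\GU(1,1)$ acting on the third and sixth coordinates. For a section $F$ satisfying
\[
F\left(\begin{pmatrix}g_1&*\\0&g_2\end{pmatrix}g\right)=\Xi(\det g_1)\,|\det g_1g_2^{-1}|^{s+1}F(g),
\]
let $E^*(g,s)$ be its Siegel Eisenstein series multiplied by
\[
L^S(2s,\tau)\,L^S(2s+1,\tau\eta_{K/\Q})\,L^S(2s+2,\tau).
\]

\begin{theorem}[Furusawa \cite{Fur}, in the form of {\cite[\S2.1]{Liu1}}]\label{thm:furusawa}
Let $S$ be sufficiently large in terms of $\theta,\Lambda,\Upsilon_0$ and the levels. For factorizable $F$, $\varphi\in\Pi'$ and $f\in\pi_x^\vee$, normalized and spherical outside $S$,
\[
\int_{[\HH]}E^*((g,h),s)\,\varphi(g)f(h)\,\Xi^{-1}(\det h)\,d(g,h)=L^S(s,\Pi\times\pi_x)\prod_{v\in S}Z_v(s),
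\]
where
\[
Z_v(s)=\int_{R'\backslash\HH(\Q_v)}F_v(\sigma\cdot(g,h))\,\mathcal B_v(g\varphi_v)\,W_v(whf_v)\,\Xi^{-1}(\det h)\,d(g,h).
\]
Here $W_v$ is the Whittaker functional. The group $R'$ is the Bessel subgroup $K^\times\ltimes\Sym_2$, mapped to $\GU(1,1)$ through the centre $K^\times$. The last three rows of $\sigma\in\mathrm U(3,3)(\Q)$ are
\[
(0,0,0,1,-\bar\theta,0),\qquad(0,0,-1,0,1,0),\qquad(-\theta,-1,0,0,0,1).
\]
\end{theorem}

We always take $f=f'_x$. At finite $v\in S$ we take the section $F_{\Phi_v}$ supported on the big cell, with $F_{\Phi_v}(wn(X))=\Phi_v(X)$ for a Schwartz function $\Phi_v$ on the Hermitian matrices $\Her_3(\Q_v)$.

\section{Local integrals and test vectors}\label{sec:local}

\subsection{The integral on the big cell}
Let $\mathfrak n=\Sym_2\oplus\Q_v\subset\Her_3(\Q_v)$ be the block diagonal subspace coming from $\HH$. Define coordinates $a\in\Q_v$ and $Y\in M_2(\Q_v)$ on $\Her_3/\mathfrak n$ by
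\[
X_{12}-X_{21}=a(\bar\theta-\theta),\qquad{}^t(X_{13},X_{23})=-Yy_0 .
\]
When $a\det Y\neq0$, put $\nu=\det Y/a$, $g=\nu Y^{-1}$ and $y'=g^{-1}y_0$, and let $y$ be the column $(y',-1)$. Then $X=\nu yy^*+X'$ with $X'\in\mathfrak n$. Set
\[
m_X=\bigl(\diag(g,{}^tY),\diag(1,\nu)\bigr),\qquad h_X=w\,m_X\,n(X')\in\HH(\Q_v).
\]

\begin{lemma}\label{lem:bigcell}
For any place $v$ and $\Re s\gg0$, up to a nonzero constant,
\[
Z_v(s)=\int_{\Her_3}F_v(wn(X))\,\tau(\det Y)\,|a\det Y|^{s-2}\,\mathscr L\bigl(h_X(\varphi_v\otimes f_v)\bigr)\,dX,
\]
where
\[
\mathscr L(\varphi\otimes f)=\int_{\Q_v^\times}\psi(-u)\,\tau(u)\,|u|^{s-2}\,\mathcal B_v(d(u)\varphi)\,W_v(d(u)f)\,d^\times u .
\]
\end{lemma}

\begin{proof}
Outside a null set, $R'\backslash\HH$ is represented by the elements
\[
(w,{}^tn(u))\cdot\diag(1,u)\cdot m_X\,n(X').
\]
By the usual formula for Haar measure on the big cell, the measure is
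\[
|u|^{-3}|a|^{-2}|\det Y|^{-1}\,d^\times u\,d^\times a\,d^\times Y\,dX'=|u\,a\det Y|^{-3}\,d^\times u\,dX.
\]
The last three rows of $\sigma\cdot(w,{}^tn(u))$ are $(C\ \ u^{-1}Cy_1y_1^*)$, where
\[
C=\begin{pmatrix}-1&\bar\theta&0\\0&-1&-1\\0&0&u\end{pmatrix},\qquad y_1=\begin{pmatrix}\bar\theta\\1\\-1\end{pmatrix}.
\]
Moving the Levi elements to the left, we find that the product of $F_v$ and $\Xi^{-1}(\det h)$ is
\[
\pm\,\tau(u\det Y)\,|u\,a\det Y|^{s+1}F_v(wn(X)).
\]
Finally, $w\,{}^tn(u)=n(-u)w$ and $w\diag(1,u)=d(u)w$, which gives $\mathscr L$.
\end{proof}

\begin{lemma}\label{lem:tame}
For finite $v\in S$ other than $p$, there are $\Phi_v$ and $\varphi_v$, independent of the corner point, with $Z_v(s_0)\doteq1$.
\end{lemma}

\begin{proof}
We have $W_v(d(u)wf_v)\doteq1$ near $u=1/N$. Averaging a vector $\varphi_1$ over $\mathcal N$ multiplies $u\mapsto\mathcal B_v(d(u)\varphi_1)$ by an arbitrary Schwartz function. So we can make it the characteristic function of a small neighbourhood of $1/N$. Take $\varphi_v=w^{-1}\varphi_1$, and let $\Phi_v$ be the characteristic function of a small neighbourhood of $y_1y_1^*$, where $h_X$ is close to $w$. The levels of $f_v$ and $\tau_v$ do not depend on $x$, so neither do these neighbourhoods.
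\end{proof}

\subsection{The integral at $p$}
Fix $\varphi_0$ and $\xi$ as in \eqref{eq:asymptotic}, with $\mathsf b(\xi)\neq0$. Put $\varphi_p=w^{-1}\varphi_0$ and $\mathsf c(Y)=\mathsf b(\rho({}^tY)\xi)$. For $\beta\in\Her_3$, let $(T,m)\in\mathfrak n$ be its orthogonal projection for the form $\tr(\beta X)$. Let $(A,B)$ be the coordinates on $\mathfrak n^\perp$ dual to $(a,Y)$. We consider
\[
\widehat\Phi_p(\beta)=\one_{p^n\mathfrak n(\Z_p)}(T,m)\,\phi_1(A)\,\phi_2(B),
\]
with $n$ fixed and $\phi_1,\phi_2$ arbitrary Schwartz functions.

\begin{prop}\label{prop:p}
As rational functions of $p^{-s}$, we have $Z_p^\dagger(s)\doteq E_p(s,x)\,I_1(\phi_1)\,I_2(\phi_2)$, where
\begin{align*}
I_1(\phi_1)&=\int_{\Q_p^\times}\phi_1(A)\,(\eta\mu_2)^{-1}(A)\,|A|^{1-s}\,d^\times A,\\
I_2(\phi_2)&=\int_{\GL_2(\Q_p)}\phi_2(B)\,\mathsf c(B^{-1})\,\mu_1^{-1}(\det B)\,|\det B|^{3/2-s}\,d^\times B .
\end{align*}
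\end{prop}

\begin{proof}
By $\mathcal N$-invariance, $Z_p^\dagger$ depends only on the integral $\bar\Phi(a,Y)$ of $\Phi_p$ along $\mathfrak n$. We claim that, for every Schwartz function $\Phi_p$,
\begin{equation}\label{eq:open}
Z_p^\dagger\doteq\gamma(s,\eta\mu_1)^{-1}\iint\bar\Phi(a,Y)\,\eta\mu_2(a)|a|^s\,\mathsf c(Y)\,\mu_1(\det Y)|\det Y|^{s+1/2}\,d^\times a\,d^\times Y .
\end{equation}

Suppose first that $\Phi_p$ is supported in $a\det Y\neq0$, and apply Lemma~\ref{lem:bigcell} to $\delta^{-l}(\varphi_p\otimes f_p)$. The elements $h_X$ lie in a compact set, so $n(X')$ fixes this vector for large $l$. Because of the factor $\psi(-u)$, only a bounded set of $u$, independent of $l$, contributes to $\mathscr L$. We can therefore use \eqref{eq:asymptotic}, together with $W_p(d(u)wf_p)\doteq\mu_2^{-1}(u)|u|^{1/2}$ for small $u$. The integral in $u$ becomes $\int\psi(-u)\eta\mu_1(u)|u|^s\,d^\times u\doteq\gamma(s,\eta\mu_1)^{-1}$. The element $wm_Xw^{-1}=(\diag({}^tY,\nu Y^{-1}),d(\nu))$ contributes
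\[
\eta(a)|a|^{3/2}\,\omega_\Pi^{-1}(\det Y)\,\mathsf c(Y)\cdot\mu_2^{-1}(\nu)|\nu|^{1/2}.
\]
Since $\tau=\omega_\Pi\mu_1\mu_2$ and $\nu=\det Y/a$, this gives \eqref{eq:open}.

In general, both sides are bilinear in $(\bar\Phi,\xi)$. They have the same equivariance under the group $\GL_1\times\GL_2$, which scales $a$ and multiplies $Y$ on the left. Their difference is supported on $a\det Y=0$. The stabilizer of a point there contains either the factor $\GL_1$ or a mirabolic subgroup of $\GL_2$. The first acts on $J'$ by a character. An eigenfunctional for the second factors through the finite-dimensional Jacquet module of $\rho$. In both cases, equivariance leaves only finitely many values of $p^{-s}$. By \cite[\S6]{BZ} the difference vanishes for all other values, and hence identically.

The right side of \eqref{eq:open} is the product of a Tate integral and a Godement--Jacquet integral. Here $\mathsf b$ may be replaced by a smooth average, since $\bar\Phi$ is smooth. The two local functional equations \cite{GJ} give the proposition.
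\end{proof}

\subsection{The archimedean integral}
Put $k=k_2$ and $r=k_1-k_2$. Let $F_k$ be the section of scalar weight $k$, so that
\[
F_k(wn(X))=\det(X+i)^{-k}\,|\det(X+i)|^{k-2s-2}.
\]
Let $\mathfrak p^+$ and $\mathfrak p_\HH^+$ be the spaces of raising operators of $\GU(3,3)$ and $\HH$. We take $\varphi_\infty$ in the antiholomorphic lowest $K$-type.

\begin{prop}\label{prop:arch}
There is $P\in\Sym^r\mathfrak p^+$ with the following properties.
\begin{enumerate}
\item If $E$ is holomorphic of weight $k$, the restriction of $PE$ to $\HH$ is a component of a holomorphic form of weights $(k_1,k_2)$ and $k_1$.
\item For $F_\infty=PF_k$, the integral $Z_\infty(s)$ is holomorphic on $\Re s>s_0$ and has a finite nonzero limit at $s_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The Bessel and Whittaker functions are supported on elements of negative similitude. There they are given by
\begin{align*}
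\mathcal B_\infty(g\varphi_\infty)&=|\nu(g)|^{(k_1+k_2)/2}\det(\mathcal J)^{-k}(\mathcal J^{-1}y_0)_1^{r_1}(\mathcal J^{-1}\bar y_0)_1^{r_2}\,\mathbf e(\tr T_0\,g\langle-i\rangle),\\
W_\infty(hf_\infty)&=|\det h|^{k_1/2}\,\mathcal J^{-k_1}\,\mathbf e(h\langle-i\rangle).
\end{align*}
Here $\mathcal J$ is the automorphy factor at $-i$, and the partition $r=r_1+r_2$ is determined by $\Lambda_\infty$.

Write $D=X'-i=\diag(D_0,D_3)$ and $\Delta=1+\nu y^*D^{-1}y$. At $d(u)h_X$ the two automorphy factors are $-gD_0$ and $-D_3$. The two exponentials and $\psi(-u)$ combine to $\mathbf e(-u\Delta)$. So $\mathscr L$ is a gamma integral over the half-line $u\nu<0$. Since $X-i=D+\nu yy^*$, we have
\[
\det(X-i)=\Delta\det D,\quad
(X-i)^{-1}_{13}=\frac{\nu(D_0^{-1}y')_1}{\Delta D_3},\quad
(X-i)^{-1}_{31}=\frac{\nu(D_0^{-1}\bar y')_1}{\Delta D_3}.
\]
Using $\tau_\infty=\sgn^k$ and $\det g=\det Y/a^2$, we find that $Z_\infty(s)$ is a nonzero constant times $(2\pi)^{-s}\Gamma(k_1+s-s_0)$ times
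\begin{equation}\label{eq:arch}
\int F_\infty(wn(X))\,\frac{\bigl((X-i)^{-1}_{13}\bigr)^{r_1}\bigl((X-i)^{-1}_{31}\bigr)^{r_2}}{\det(X-i)^k}
\left(\frac{|a\det Y|}{-i\sgn(\nu)\Delta}\right)^{s-s_0}dX .
\end{equation}

The two blocks of $D$ give $|\operatorname{Im}\Delta|=\Delta_0+\Delta_3$. Here $\Delta_3=|\nu|/|D_3|^2$, and $\Delta_0\gg|a|/|\det D_0|$ by the inequality between the arithmetic and geometric means. Thus $|\Delta|^3\geq\Delta_0^2\Delta_3\gg|a\det Y|/|\det D|^2$, that is,
\[
|a\det Y|/|\Delta|\ll|\det(X+i)|^2 .
\]
For $\Re s\geq s_0$ the integrand is therefore $O(|\det(X+i)|^{-6})$, locally uniformly in $s$. Under $U=(X-i)(X+i)^{-1}$, the measure $|\det(X+i)|^{-6}dX$ is the Haar measure of $\mathrm U(3)$. This proves holomorphy and the existence of the limit. If $F_\infty=F_k\cdot q(U)$ at $s_0$, the limit is a nonzero multiple of
\[
\int_{\mathrm U(3)}q(U)\,\overline{U_{31}^{r_1}U_{13}^{r_2}}\,dU .
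\]

In the bounded model, $\Sym^r\mathfrak p^+$ multiplies $F_k$ by the Taylor coefficients of degree $r$ in $Z$ of $\det(1-ZU)^{-(s+1+k/2)}$. At $s_0$ the exponent is $-3$. This is the Szeg\H o kernel, whose coefficients span all homogeneous polynomials of degree $r$ \cite{FK}. So the limit defines a nonzero functional on $\Sym^r\mathfrak p^+$.

This functional kills $\mathfrak p_\HH^+\Sym^{r-1}\mathfrak p^+$, because $Z_\infty$ is $\HH$-invariant and $\mathfrak p_\HH^+$ kills $\varphi_\infty\otimes f_\infty$. The generalized Verma module of scalar weight $k\geq3$ has a positive definite invariant form \cite{FK}. The orthogonal complement of $\mathfrak p_\HH^+\Sym^{r-1}\mathfrak p^+$ is killed by $\mathfrak p_\HH^-$. Choose $P$, with nonzero limit, in an irreducible $K$-type of $\HH$ in this complement. That $K$-type is dual to the one containing $\varphi_\infty\otimes f_\infty$, which proves (1).
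\end{proof}

The restricted form is holomorphic, so no powers of $(\operatorname{Im}Z)^{-1}$ survive in its Fourier expansion. The operator thus multiplies the $\beta$-th coefficient by a fixed vector-valued polynomial, which we write $P(\beta)$.

\section{$p$-adic $L$-functions for $\GSp_4\times\GL_2$}\label{sec:padic}

\subsection{Fourier coefficients}
We need the coefficients of rank two as well as the nondegenerate ones.

\begin{prop}[Shimura]\label{prop:fourier}
Let $F_\infty=F_k$ with $k\geq2$, and suppose that $\widehat\Phi_p$ vanishes on matrices of rank at most one. For $g\in\Sp_4(\A^S)$ there are Laurent polynomials $\mathscr S_\beta(g)$ in the variables $t_\ell=\tau(\ell)\ell^{-2s}$, with $p$-integral coefficients independent of $k$ and $\Xi$, such that:
\begin{enumerate}
\item If $k\geq3$, then $E^*(\,\cdot\,,2-k/2)$ is a holomorphic modular form. Up to a nonzero constant, its coefficient at $g$ and $\beta\geq0$ is
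\[
\widehat\Phi_S(\beta)\,\mathscr S_\beta(g)\times\begin{cases}1&\text{in rank }3,\\ C_kL^S(3-k,\tau)&\text{in rank }2,\end{cases}
\]
where $C_k$ depends only on $k$.
\item If $k=2$ and $\Xi=1$, the coefficient of $\Res_{s=1}E^*$ at $g$ and $\beta\geq0$ of rank two is a nonzero constant times $\widehat\Phi_S(\beta)\,\mathscr S_\beta(g)|_{t_\ell=\ell^{-2}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $F_p$ is supported on the big cell, every coefficient is a product of local integrals. At finite $v\in S$ the factor is $\widehat\Phi_v(\beta)$. By \cite[Theorem 13.6, \S19]{Sh97}, the normalized product outside $S$ is a polynomial $\mathscr S_\beta(g)$, multiplied by $L^S(2s-1,\tau)$ in rank two. Let $\beta$ have signature $(n_+,n_-)$ and corank $n_0\leq1$. By \cite[\S4]{Sh82}, the archimedean factor is an entire function times
\[
\frac{\Gamma(2s-1)^{n_0}}{\Gamma_{3-n_-}(s+1+k/2)\,\Gamma_{3-n_+}(s+1-k/2)},\qquad\Gamma_n(t)=\prod_{i=0}^{n-1}\Gamma(t-i).
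\]
If $s+1+k/2=3$ and $\beta\geq0$, the entire function is $\mathbf e(\tr\beta Z)$ times a nonzero constant depending only on $k$ and the rank. For $k\geq3$ the quotient vanishes to order exactly $n_-$ at $s=2-k/2$, which gives (1). For $k=2$ and signature $(2,0)$, it is finite and nonzero at $s=1$. The pole of $L^S(2s-1,1)$ then gives (2).
\end{proof}

\subsection{The three families}
Choose $\phi_0$ supported on $\GL_2(\Z_p)$ with $\int\phi_0(B)\mathsf c(B^{-1})\,d^\times B=1$. At corner points we use the following data.
\[
\begin{array}{c|c|c|c}
\text{domain}&\phi_1&\phi_2&I_1I_2\\\hline
\X&\eta\mu_2\one_{\Z_p^\times}&\mu_1(\det)\,\phi_0&1\\
\X^+&\one_{\Z_p}&\mu_1(\det)\,\phi_0&1/e^+\\
\X^-&\eta\mu_2\one_{\Z_p^\times}&\text{fixed, with }I_2(\phi_2)\not\equiv0&I_2(\phi_2)
\end{array}
\]
On the edges we ignore the finitely many corner points where the last column has a pole. By averaging, we may assume that $\phi_2$ is an eigenfunction for the scalars $\Z_p^\times$.

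Take $n$ large, so that $T$ and $m$ are small on the support of $\widehat\Phi_p$. In the first row, $\det\beta$ is close to a fixed nonzero multiple of $A\det B$, so $\beta$ has rank three. In the other rows it has rank at least two. Indeed, for a matrix of rank at most one, $\det B$ is a fixed multiple of $mA$, and $A^2$ is a fixed multiple of $\det T$.

Let $\mathcal Z(x)$ be the integral of Theorem~\ref{thm:furusawa} at $s_0$, with $\dagger$ applied at $p$. By Lemma~\ref{lem:tame} and Propositions~\ref{prop:p} and~\ref{prop:arch},
\begin{equation}\label{eq:global}
\mathcal Z(x)\doteq E_p(s_0,x)\,L^S(s_0,\Pi\times\pi_x)\,I_1I_2 .
\end{equation}

\begin{prop}\label{prop:interpolate}
In the first row, $\mathcal Z(x)/\Omega_Q$ is interpolated by a regular function on $\X$. In the other rows, $\varpi(x)\mathcal Z(x)/\Omega_Q$ is interpolated by a regular function on $\X^\pm$.
\end{prop}

\begin{proof}
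There is an open subgroup $M_1$ of the Levi $M(\Z_p)$ of $\HH$, independent of $x$, for which $F_{\Phi_p}$ and $\varphi_p\otimes f_p\,\Xi^{-1}(\det)$ are eigenvectors. We may take it to contain the diagonal torus of $\SL_2(\Z_p)$. The two characters are mutually inverse, since $Z_p^\dagger$ is $M$-invariant and not identically zero in $s$. After shrinking $M_1$, the section is thus fixed by $M_1\cap\Sp_4$, and it has the $p$-nebentype of $f_Q$ on $\SL_2$. It is fixed by $\mathcal N(\Z_p)$. Away from $p$, all levels are independent of $x$.

Average the integrand over the connected maximal compact subgroup at infinity. It is then invariant under a group whose image in $\HH^{\rm ab}(\A)$ is open and independent of $x$. So $\mathcal Z(x)$ is a fixed finite sum of integrals over $[\Sp_4\times\SL_2]$, translated by certain elements $\gamma_i$. Enlarge $S$ so that its primes other than $p$ generate the class group of $K$. We can then take
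\[
\gamma_i=\bigl(d(u_i\mathfrak z_i\bar{\mathfrak z}_i),\ \mathfrak z_i\,d(u_i)\bigr),\]
supported at the finite places of $S$, with $u_i$ a unit and $\mathfrak z_i$ a unit at $p$. These elements multiply $f'_x$ by units and preserve the shape of the sections.

By Proposition~\ref{prop:fourier}, in each summand the Eisenstein series is, up to a unit, a holomorphic form
\begin{equation}\label{eq:family}
\mathcal E_x=\sum_{\beta\geq0}P(\beta)\,\widehat\Phi_S(\beta)\,\mathscr S_\beta(1)\,\bigl(C_{k_2}\zeta(x)\bigr)^{3-\operatorname{rank}\beta}\,q^Tq^m .
\end{equation}
Here $\Phi_S$ has been translated by $\gamma_i$. For given $(T,m)$ the sum is finite. Replace $\mu_2(A)$ and $\mu_1(\det B)$, where they occur, by the first two expressions in \eqref{eq:analytic}. This changes nothing at corner points. The series $\mathcal E$ in the first row, and $\varpi\mathcal E$ in the others, now have coefficients in $\mathcal R$ up to a bounded denominator.

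Apply Lemma~\ref{lem:fixed}, with the form $\gamma_i\varphi$, to each coefficient of $q^m$. The result is an elliptic $q$-expansion with bounded denominators, which is classical at the corner points. Lemma~\ref{lem:hida} finishes the proof.
\end{proof}

\section{Improved $p$-adic $L$-functions and Yoshida lifts}\label{sec:poles}

\subsection{The residue as a theta series}
We use the regularized Siegel--Weil formula in the following form \cite{Tan,Ich}, \cite[\S\S6--7]{GQT}. For $\Xi=1$, the residue of $E^*$ at $s=1$, which is the point $\frac12$ in the usual normalization, is a finite sum of regularized theta integrals of Hermitian planes $V$ over $K$. The Fourier coefficients of such an integral are supported on the matrices represented by $V$.

\begin{lemma}\label{lem:theta}
Let $\Pi$ be of general type. Let $\phi$ be a Schwartz function on $\Her_3$ at the finite places of $S$, vanishing where the $p$-component has rank at most one. Let $P'$ be a polynomial, fix $m\in\Q$, and put
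\[
\Theta(T,g)=\sum_\beta P'(\beta)\,\phi(\beta)\,\mathscr S_\beta(g)|_{t_\ell=\ell^{-2}},\qquad g\in\Sp_4(\A^S).
\]
The sum is over $\beta\geq0$ of rank two with projection $(T,m)$. Then some spherical Hecke operator of $\Sp_4(\A^S)$ kills $\Theta$ and acts on $\Pi$ by $1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:fourier}(2) with $\widehat\Phi_S=\phi$. A plane representing a semidefinite $\beta\geq0$ of rank two is positive definite. Its theta integral is a finite sum of theta series, and in scalar weight two the archimedean data are Gaussian. Multiply the data at $p$ by a locally constant function of the Gram matrix which is $1$ on the support of $\phi$ and $0$ in rank at most one. This removes the terms of smaller rank.

Only finitely many vectors of length $m$ occur. It follows that $\Theta$ is a finite sum of systems
\[
\Theta_{\phi',q}(T,g)=\sum_{v\in V^2,\ T(v)=T}(\omega(g)\phi')(v)\,q(v).
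\]
Here $V$ is viewed as a positive definite quaternary quadratic space, necessarily of square discriminant, and $T(v)$ is the Gram matrix. Also $\omega$ is the Weil representation, $\phi'\in\mathcal S(V^2(\A_f))$, and $q$ is a polynomial.

For fixed $(T,g)$, the function $h\mapsto(q\mapsto\Theta_{h\phi',q}(T,g))$ is an algebraic automorphic form on $\SO(V)$, with values in the dual of a space of polynomials of bounded degree. These functions lie in a finite-dimensional space independent of $(T,g)$. Outside a finite set $S'$, spherical Hecke operators of $\Sp_4$ act on $\phi'$ through those of $\SO(V)$, compatibly with the inclusion $\SO_4\subset\SO_5$ of dual groups \cite{Ral}. It therefore suffices to show that the eigensystem of $\Pi$ does not arise from $\SO(V)$ in this way.

Suppose it does. The space $V$ is similar to the norm form of a definite quaternion algebra. Hence
\[
L^{S'}(s,\Pi,\mathrm{std})=\zeta^{S'}(s)\,L^{S'}(s,\sigma_1\times\sigma_2),
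\]
where $\zeta^{S'}$ is the partial Riemann zeta function and $\sigma_1,\sigma_2$ are automorphic representations of the multiplicative group of this algebra. Neither is one-dimensional, because $\Pi$ is tempered. So both transfer to cuspidal representations of $\GL_2$, and the right side has a pole at $1$ by \cite{Sh81}. On the other hand,
\[
L^{S'}(s,\Pi\times\Pi^\vee)=\zeta^{S'}(s)\,L^{S'}(s,\Pi,\mathrm{std})\,L^{S'}(s,\Pi,\Sym^2\otimes\omega_\Pi^{-1}).
\]
The last factor does not vanish at $1$ \cite{Sh97b}, so the left side has at least a double pole. This is impossible, since the transfer of $\Pi$ to $\GL_4$ is cuspidal.
\end{proof}

\begin{prop}\label{prop:nopole}
For $\Pi$ of general type, $\mathcal Z(x)/\Omega_Q$ is interpolated by a regular function in all three rows of the table.
\end{prop}

\begin{proof}
We must show that the function of Proposition~\ref{prop:interpolate} vanishes at each Eisenstein point $x_1\in\X^\pm$. Let $\mathcal G_m$ be the coefficient of $q^m$ in $\varpi\mathcal E$. Its Fourier coefficients at $g\in\Sp_4(\A^S)$ are obtained by using $\mathscr S_\beta(g)$ in \eqref{eq:family}.

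At $x_1$ only the terms of rank two survive, and $t_\ell=\ell^{-2}$. On $\X^+$ the character of $\det B$ has algebraic part $j-k_1=c_+-k_1$. On $\X^-$ the character of $A$ has algebraic part $j-c=k_1-c_-$. Both integers equal $k_2-2$, which is positive. So these characters are polynomials times locally constant functions, and each component of $\mathcal G_{m,x_1}$ has the form considered in Lemma~\ref{lem:theta}.

Choose a Hecke operator $\mathsf t$ which kills all these components and acts on $\Pi$ by $1$. Lemma~\ref{lem:fixed} attaches the same function to $\mathcal G_m$ and to $\mathsf t\mathcal G_m$, since the two agree at the corner points. As $\mathsf t\mathcal G_m$ specializes to zero at $x_1$, this function vanishes there. This holds for every $m$. The elliptic $q$-expansion to which we applied Lemma~\ref{lem:hida} is therefore zero at $x_1$, and so is the resulting function.
\end{proof}

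\subsection{The pole criterion}\label{ss:proof}
We now allow $\Pi$ to be of either type.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Uniqueness follows from density. In general type, existence follows from \eqref{eq:global} and the first case of Proposition~\ref{prop:interpolate}, after dividing by a unit. For a Yoshida lift, the corner lies in both ranges of Proposition~\ref{prop:rankin}. The product of the two formulas there is the required one, so
\begin{equation}\label{eq:factor}
L_p=(\text{unit})\cdot R_+R_- .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\Pi$ is of general type. By \eqref{eq:global} and Proposition~\ref{prop:nopole}, the function $L_p/e^+$ is regular on $\X^+$, and each $L_p\,I_2(\phi_2)$ is regular on $\X^-$. On $\X^-$ the restriction of $\mu_1$ to $\Z_p^\times$ is constant. So $I_2(\phi_2)$ is a fixed rational function of $\mathfrak a$. Since $\rho$ is irreducible, left and right translation of $\phi_2$ produces all Godement--Jacquet integrals of $(\rho\otimes\mu_1)^\vee$, up to powers of $\mathfrak a$ and linear combinations. Their span over $\overline\Q_p[\mathfrak a^{\pm1}]$ is generated by the $L$-factor of that representation \cite{GJ}, and so contains $1/e^-$. Thus neither improved function has a pole.

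Now let $\Pi$ be a Yoshida lift. By \eqref{eq:factor} and Proposition~\ref{prop:rankin}, a pole of $L_p^\pm$ is at most simple and can occur only where $s_x=1$ and $\pi_x\simeq\Sigma_\pm^\vee$.

Conversely, let $x\in\X$ be any arithmetic point with these properties. For the upper sign, $c=j=c_+$ and $\mu_2=\eta^{-1}$, so $x\in\X^+$. For the lower sign, $\rho\simeq\pi_{x,p}^\vee$, so $\Pi$ is automatically Borel ordinary. Then $c=c_-$, $j=k_1$ and $\mu_1=\eta_3^{-1}$, so $x\in\X^-$. In both cases $e^\pm(x)=0$, and $R_\pm/e^\pm$ has a simple pole at $x$.

It remains to see that $R_\mp(x)\neq0$. Since $k_2\geq3$, the point lies in the interpolation range of $R_\mp$. The complex value there is $L^S(1,\Sigma_\mp\times\Sigma_\pm^\vee)$, which is nonzero \cite{Sh81}. A factor $\gamma(1,\mu)$ has a zero or a pole only if $\mu(p)p^{-1}$ is $1$ or $p^{-1}$. For the characters which occur here, $\mu(p)p^{-1}$ has valuation at most
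\[
k_1-1-c_+=c_--1-k_1=1-k_2\leq-2 .
\]
A supercuspidal $\rho$ contributes only an epsilon factor. Hence $R_\mp(x)\neq0$.

This proves the first assertion and the equivalence of (i) and (iii). Theorem~\ref{thm:complex} gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
We have just seen that $e^\pm$ vanishes at a pole. Its definition then gives $\partial_ze^\pm=\mp\partial_z\log\mathfrak a$ at that point. Both assertions follow from $L_p=e^\pm L_p^\pm$ and Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{GOR26}

\bibitem[AS06]{AS} M. Asgari and F. Shahidi, \emph{Generic transfer from $\GSp(4)$ to $\GL(4)$}, Compos. Math. \textbf{142} (2006).

\bibitem[BZ76]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976).

\bibitem[Car12]{Car} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. \textbf{161} (2012).

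\bibitem[Cas95]{Cas} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[CH20]{CH} S.-Y. Chen and M.-L. Hsieh, \emph{On primitive $p$-adic Rankin--Selberg $L$-functions}, Adv. Stud. Pure Math. \textbf{86} (2020).

\bibitem[FK90]{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990).

\bibitem[Fur93]{Fur} M. Furusawa, \emph{On $L$-functions for $\GSp(4)\times\GL(2)$ and their special values}, J. reine angew. Math. \textbf{438} (1993).

\bibitem[GQT14]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014).

\bibitem[GT11]{GT11} W. T. Gan and S. Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. \textbf{173} (2011).

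\bibitem[GT19]{GT19} T. Gee and O. Ta\"ibi, \emph{Arthur's multiplicity formula for $\GSp_4$ and restriction to $\Sp_4$}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem[GJ72]{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[GOR26]{GOR} A. Gutierrez Terradillos, L. Omil-Pazos and \'O. Rivero, \emph{Exceptional zeros for $\GSp(4)\times\GL(2)$ and Yoshida lifts}, arXiv:2611.25278.

\bibitem[Hid88]{Hi88} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms. II}, Ann. Inst. Fourier \textbf{38} (1988).

\bibitem[Hid93]{Hi93} H. Hida, \emph{Elementary theory of $L$-functions and Eisenstein series}, Cambridge Univ. Press, 1993.

\bibitem[Ich04]{Ich} A. Ichino, \emph{A regularized Siegel--Weil formula for unitary groups}, Math. Z. \textbf{247} (2004).

\bibitem[KRS92]{KRS} S. Kudla, S. Rallis and D. Soudry, \emph{On the degree $5$ $L$-function for $\Sp(2)$}, Invent. Math. \textbf{107} (1992).

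\bibitem[Liu23]{Liu1} Z. Liu, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$}, arXiv:2308.08533.

\bibitem[Liu24]{Liu2} Z. Liu, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$ II}, arXiv:2406.05847.

\bibitem[LR20]{LiuRosso} Z. Liu and G. Rosso, \emph{Non-cuspidal Hida theory for Siegel modular forms and trivial zeros of $p$-adic $L$-functions}, Math. Ann. \textbf{378} (2020).

\bibitem[Loe24]{Loe} D. Loeffler, \emph{On local zeta-integrals for $\GSp(4)$ and $\GSp(4)\times\GL(2)$}, New York J. Math. \textbf{30} (2024).

\bibitem[LR25]{LR} D. Loeffler and \'O. Rivero, \emph{On $p$-adic $L$-functions for $\GSp_4\times\GL_2$}, Pacific J. Math. \textbf{335} (2025).

\bibitem[LZ25]{LZ} D. Loeffler and S. L. Zerbes, \emph{Poles of $p$-adic Asai $L$-functions and distinguished representations}, arXiv:2501.11472.

\bibitem[Mor18]{Mor18} K. Morimoto, \emph{On tensor product $L$-functions for quaternion unitary groups and $\GL(2)$ over totally real fields: mixed weight cases}, Adv. Math. \textbf{337} (2018).

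\bibitem[Mor09]{Mo09} T. Moriyama, \emph{$L$-functions for $\GSp(2)\times\GL(2)$: archimedean theory and applications}, Canad. J. Math. \textbf{61} (2009).

\bibitem[Ral82]{Ral} S. Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. \textbf{104} (1982).

\bibitem[Sha81]{Sh81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981).

\bibitem[Sha97]{Sh97b} F. Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. \textbf{181} (1997).

\bibitem[Shi82]{Sh82} G. Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. \textbf{260} (1982).

\bibitem[Shi97]{Sh97} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. 93, Amer. Math. Soc., 1997.

\bibitem[Tan99]{Tan} V. Tan, \emph{Poles of Siegel Eisenstein series on $\mathrm U(n,n)$}, Canad. J. Math. \textbf{51} (1999).

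\bibitem[TU99]{TU} J. Tilouine and E. Urban, \emph{Several-variable $p$-adic families of Siegel--Hilbert cusp eigensystems and their Galois representations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999).

\end{thebibliography}

\end{document}
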